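\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\mono}{mono}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Mimo}{Mimo}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Top}{top}

\begin{document}

\title{An elementary approach to the epivalence for monomorphism categories}
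\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, K\"ulshammer, Kvamme, and Psaroudakis proved that the stable monomorphism category of a finite acyclic quiver admits an epivalence to the category of representations in the stable category, and they determined when this functor is an equivalence. We give a short proof of their theorem in its general form, for exact locally nilpotent endofunctors which preserve injectives. It uses only kernels, cokernels, and the extension property of injective objects. One explicit factorization gives both the reflection of isomorphisms and faithfulness in the hereditary case. It also shows that the kernel of the epivalence has square zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of classifying a finite abelian group together with a subgroup goes back to Birkhoff \cite{Bir35}. Ringel and Schmidmeier \cite{RS08} brought it into the representation theory of Artin algebras, and Luo and Zhang \cite{LZ13} replaced the single inclusion by a system of inclusions indexed by a quiver. The resulting monomorphism categories are surveyed in \cite{Kva24}, and recent work on Birkhoff's problem can be found in \cite{Sch26}.

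This paper concerns a reduction theorem for such categories. Fix a finite acyclic quiver $Q$ and an abelian category $\B$ with enough injectives. The \emphbf{monomorphism category} $\mono(Q,\B)$ is formed by the representations $(B_{\mathtt i},B_\alpha)$ of $Q$ in $\B$ such that
\[
(B_\alpha)_\alpha\colon \bigoplus_{t(\alpha)=\mathtt i}B_{s(\alpha)}\to B_{\mathtt i}
\]
is monic at each vertex $\mathtt i$. It inherits an exact structure from $\rep(Q,\B)$. A bar over a category denotes its quotient by the morphisms which factor through its injective objects. An \emphbf{epivalence} is a functor which is full, is dense, and reflects isomorphisms. The following is the main theorem of Gao, K\"ulshammer, Kvamme, and Psaroudakis \cite[Theorem A]{GKKP23}.

\begin{theorem}[Theorems \ref{thm:epivalence} and \ref{thm:hereditary}]\label{thm:A}
For $Q$ and $\B$ as above, the canonical functor
\[
\overline{\mono}(Q,\B)\to \rep(Q,\overline{\B})
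\]
is an epivalence. When $Q$ has an arrow, it is an equivalence precisely if $\B$ is hereditary.
\end{theorem}

They obtain it from a statement about an exact locally nilpotent endofunctor which preserves injectives, a setting that also covers modulations. We work in the same generality.

The only proof of the full statement known to us is the original one, which needs a good deal of preparation. The injective objects are determined using the derived functors of a top functor and a theorem of Keller on derived categories of exact categories. Density is deduced from a theorem on right approximations. Reflection of isomorphisms uses a standard resolution and the five lemma in a right triangulated category. The hereditary case has a separate proof, based on a classification of the relative projective objects and of their cosyzygies.

Our proof uses none of these results. It rests on two elementary lemmas about the defect $\delta(g)$, which measures the failure of a map $g$ to commute with the structure maps.
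\begin{itemize}
\item Lemma \ref{lem:correction} removes a defect by changing the map. This gives fullness, and shows that a monomorphic representation with injective components is injective.
\item Lemma \ref{lem:adjoin} removes a defect by enlarging the source. This gives density, and leads to the factorization in Proposition \ref{prop:factorization}.
\end{itemize}
That factorization is the main simplification. It shows at once that the kernel of the functor has square zero, so that isomorphisms are reflected, and that the kernel vanishes in the hereditary case.

Several ingredients come from earlier work, and we prove each one we use. The map $\delta$ is the differential of the usual two-term complex for representations of quivers and species, see \cite{Rin76,GK05}. Lemma \ref{lem:correction} is an inductive form of the proof of fullness in \cite[Section 5.2]{GKKP23}; what we add is that it also yields the injectives. The enlargement is given by the formula for the Mimo-construction \cite{RS08,LZ13}, as written in \cite[Section 6.2]{GKKP23}, with no condition on the adjoined object. The closest precursor of Proposition \ref{prop:factorization} is the factorization through relative projectives in \cite[Section 5.3]{GKKP23}, and our test object in Theorem \ref{thm:hereditary} is an explicit form of a pushout used there. Obtaining an epivalence from a square zero kernel is a familiar device for triangulated categories, see for example Chen and Le \cite{CL19}. A related epivalence, for Gorenstein projective representations over G-semisimple algebras, is due to Hafezi and Bahlekeh \cite{HB24}.

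The paper is organized as follows. Section \ref{sec:prelim} fixes the setting and proves the two lemmas. Section \ref{sec:inj} describes the injective objects, and Section \ref{sec:epi} completes the proof of Theorem \ref{thm:A}. Section \ref{sec:mimo} is an application, in which we recover the description of the indecomposables over an Artin algebra from \cite[Theorem D]{GKKP23}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $\C$ is an abelian category with enough injectives, and $X\colon\C\to\C$ is an exact functor which preserves injectives. We assume $X$ is \emphbf{locally nilpotent}, meaning that each object is sent to zero by some power of $X$.

We call a morphism in $\C$ \emphbf{null} if it factors through an injective object of $\C$. A null morphism $A\to B$ extends along every monomorphism $A\to A'$. Since $X$ preserves null morphisms, it induces an endofunctor $\overline X$ of $\overline{\C}$.

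An object $A$ has injective dimension at most $1$ if every monomorphism from $A$ to an injective object has injective cokernel, or equivalently if $\Ext^2(-,A)=0$. The category is \emphbf{hereditary} if this holds for all objects.

\subsection{The monomorphism category}

A \emphbf{representation} $\mathsf M$ of $X$ is an object $M\in\C$ together with a structure map $h_{\mathsf M}\colon X(M)\to M$. Given representations $\mathsf M$ and $\mathsf N$, the \emphbf{defect} of a morphism $g\colon M\to N$ in $\C$ is
\[
\delta(g)=h_{\mathsf N}X(g)-gh_{\mathsf M}\colon X(M)\to N.
\]
It is additive in $g$, and expanding both sides shows that
\begin{equation}\label{eq:leibniz}
\delta(g'g)=\delta(g')X(g)+g'\delta(g).
\end{equation}
The morphisms $\mathsf M\to\mathsf N$ are by definition those $g$ with $\delta(g)=0$. This gives an abelian category $\rep(X)$, in which exactness is tested in $\C$. The additive category $\rep(\overline X)$ is defined in the same way from $\overline{\C}$ and $\overline X$.

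We write $\Mono(X)$ for the full subcategory of representations with monic structure map. By the snake lemma it is closed under extensions. It is therefore an exact category, with the short exact sequences whose three terms lie in $\Mono(X)$ as conflations.

For $A\in\C$ put
\[
T(A)=A\oplus X(A)\oplus X^2(A)\oplus\cdots.
\]
This sum is finite. Hence $T(A)=A\oplus XT(A)$, the functor $T$ is exact, and $T$ preserves injectives. In \cite{GKKP23} the categories $\rep(X)$ and $\rep(\overline X)$ appear as the Eilenberg--Moore categories of the monad $T$ on $\C$ and $\overline{\C}$. The two descriptions agree, since an action $T(M)\to M$ is freely determined by its restriction to $X(M)$.

\begin{ex}\label{ex:quiver}
Let $\C=\prod_{\mathtt i\in Q_0}\B$ and $X(B)_{\mathtt i}=\bigoplus_{t(\alpha)=\mathtt i}B_{s(\alpha)}$. Then $X$ is exact and preserves injectives, and $X^{|Q_0|}=0$ because $Q$ is acyclic. By definition,
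\[
\rep(X)=\rep(Q,\B),\qquad \Mono(X)=\mono(Q,\B),\qquad \rep(\overline X)=\rep(Q,\overline{\B}).
\]
\end{ex}

\subsection{Two ways to remove a defect}

The first is to subtract a null morphism.

\begin{lem}\label{lem:correction}
Let $\mathsf M\in\Mono(X)$ and $\mathsf N\in\rep(X)$. Every null morphism $d\colon X(M)\to N$ equals $\delta(u)$ for some null morphism $u\colon M\to N$.
\end{lem}

\begin{proof}
Write $d$ as $X(M)\xrightarrow{a}J\xrightarrow{v}N$ with $J$ injective. We use induction on an integer $n$ with $X^n(J)=0$. If $n=0$, then $d=0$ and we take $u=0$. Otherwise choose $b\colon M\to J$ with $bh_{\mathsf M}=a$, using that $h_{\mathsf M}$ is monic. Then
\[
d+\delta(vb)=h_{\mathsf N}X(v)X(b)
\]
factors through the injective object $X(J)$. By induction it equals $\delta(u')$ with $u'$ null, and we take $u=u'-vb$.
\end{proof}

The second is to enlarge the source.

\begin{defn}
Let $\mathsf M\in\rep(X)$, and let $e\colon X(M)\to A$ be any morphism in $\C$. The representation $\mathsf M[e]$ has underlying object $M\oplus T(A)$ and structure map
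\[
\binom{h_{\mathsf M}}{e}\oplus 1\colon\ X(M)\oplus XT(A)\longrightarrow (M\oplus A)\oplus XT(A).
\]
\end{defn}

\begin{lem}\label{lem:adjoin}
The representation $\mathsf M[e]$ has the following properties.
\begin{enumerate}
\item Its structure map has the same kernel and cokernel as $\binom{h_{\mathsf M}}{e}$.
\item For $\mathsf N\in\rep(X)$, restriction to $M\oplus A$ identifies the morphisms $\mathsf M[e]\to\mathsf N$ with the pairs $(v\colon M\to N,\ w\colon A\to N)$ such that $\delta(v)=we$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For (2), consider a map $M\oplus T(A)\to N$ with components $v\colon M\to N$ and $w_n\colon X^n(A)\to N$. Its defect is $\delta(v)-w_0e$ on $X(M)$, and $h_{\mathsf N}X(w_n)-w_{n+1}$ on $X^{n+1}(A)$. The vanishing of the latter terms just defines $w_1,w_2,\dots$ in terms of $w=w_0$.
\end{proof}

For $\mathsf M=0$ we obtain the free representation $f_!(A)\in\Mono(X)$, with underlying object $T(A)$. The functor $f_!$ is exact, and part (2) gives $\Hom(f_!(A),\mathsf N)\cong\Hom_{\C}(A,N)$, naturally in $A$.

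\section{Injective objects}\label{sec:inj}

Injectivity in the monomorphism category can be tested on the underlying object.

\begin{prop}\label{prop:injectives}
An object $\mathsf E\in\Mono(X)$ is injective in $\Mono(X)$ if and only if $E$ is injective in $\C$.
\end{prop}

\begin{proof}
Suppose $\mathsf E$ is injective. Since $f_!$ takes short exact sequences to conflations, the functor $\Hom_{\C}(-,E)\cong\Hom(f_!(-),\mathsf E)$ is exact. So $E$ is injective.

Suppose $E$ is injective. Let $\mathsf M\xrightarrow{i}\mathsf N\xrightarrow{p}\mathsf L$ be a conflation and $g\colon\mathsf M\to\mathsf E$ a morphism. Choose $v\colon N\to E$ in $\C$ with $vi=g$. By \eqref{eq:leibniz} we have $\delta(v)X(i)=\delta(g)=0$. As $X$ is exact, $\delta(v)=dX(p)$ for some $d\colon X(L)\to E$. The map $d$ is null, so $d=\delta(u)$ for some $u\colon L\to E$ by Lemma \ref{lem:correction}. Now $\delta(up)=dX(p)=\delta(v)$, and hence $v-up$ is a morphism $\mathsf N\to\mathsf E$ extending $g$.
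\end{proof}

\section{The epivalence}\label{sec:epi}

Passing from $\C$ to $\overline{\C}$ gives a functor $\Mono(X)\to\rep(\overline X)$. It annihilates the injective objects by Proposition \ref{prop:injectives}, and so induces the canonical functor
\[
F\colon\overline{\Mono}(X)\to\rep(\overline X).
\]
A morphism in $\Mono(X)$ is called null if it is null as a morphism in $\C$. The kernel of $F$ consists of the classes of the null morphisms.

\subsection{A factorization}

Everything we need about this kernel, apart from the converse in the hereditary case, is contained in the next result.

\begin{prop}\label{prop:factorization}
Let $\mathsf M\xrightarrow{g}\mathsf N\xrightarrow{g'}\mathsf L$ be morphisms in $\Mono(X)$ with $g$ null. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $g'$ is null;
\item[(b)] $X(M)$ has injective dimension at most $1$.
\end{enumerate}
Then $g'g$ factors through an injective object of $\Mono(X)$.
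\end{prop}

\begin{proof}
Choose a monomorphism $j\colon M\to J$ with $J$ injective, and write $g=vj$. Form the exact sequence
\[
0\to X(M)\xrightarrow{X(j)}X(J)\xrightarrow{q}K\to0.
\]
Since $J$ is injective, there is $t\colon X(J)\to J$ with $tX(j)=jh_{\mathsf M}$. Thus $j$ is a morphism from $\mathsf M$ to the representation $\mathsf J=(J,t)$. By \eqref{eq:leibniz} we have $\delta(v)X(j)=\delta(g)=0$, so $\delta(v)=wq$ for some $w\colon K\to N$.

The map $g'w$ is null: in case (a) because $g'$ is, and in case (b) because $K$ is injective. Choose a monomorphism $i\colon K\to I$ with $I$ injective, and write $g'w=w'i$. We claim that $g'g$ factors as
\[
\mathsf M\longrightarrow\mathsf J[iq]\longrightarrow\mathsf L.
\]
The first map is $\binom{j}{0}\colon M\to J\oplus T(I)$, which is a morphism of representations since $tX(j)=jh_{\mathsf M}$ and $iqX(j)=0$. The second corresponds under Lemma \ref{lem:adjoin}(2) to the pair $(g'v,w')$, which satisfies $\delta(g'v)=g'wq=w'iq$. The composite is $g'vj=g'g$, as claimed.

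The kernel of $iq$ is $X(j)$, and $tX(j)=jh_{\mathsf M}$ is monic. Hence $\binom{t}{iq}$ is monic, and $\mathsf J[iq]\in\Mono(X)$ by Lemma \ref{lem:adjoin}(1). Its underlying object $J\oplus T(I)$ is injective, so $\mathsf J[iq]$ is injective by Proposition \ref{prop:injectives}.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:epivalence}
The functor $F$ is an epivalence, and its kernel has square zero.
\end{thm}

\begin{proof}
\emph{Density.} Each object of $\rep(\overline X)$ is the image of some $\mathsf M\in\rep(X)$, obtained by choosing a representative of its structure map. Take a monomorphism $e\colon X(M)\to I$ with $I$ injective. Then $\mathsf M[e]\in\Mono(X)$. The projection $\mathsf M[e]\to\mathsf M$ is a morphism of representations, and it is invertible in $\overline{\C}$ since $T(I)$ is injective. It is therefore an isomorphism in $\rep(\overline X)$.

\emph{Fullness.} A morphism $F(\mathsf M)\to F(\mathsf N)$ is represented by a map $g\colon M\to N$ for which $\delta(g)$ is null. Lemma \ref{lem:correction} gives a null map $u$ with $\delta(u)=\delta(g)$. Then $g-u\colon\mathsf M\to\mathsf N$ is a preimage.

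\emph{Reflection of isomorphisms.} By case (a) of Proposition \ref{prop:factorization}, any composite of two morphisms in the kernel of $F$ is zero. Suppose $F(g)$ is invertible, and use fullness to choose $g'$ with $F(g')=F(g)^{-1}$. Each of $g'g$ and $gg'$ has the form $1+z$ with $F(z)=0$, and so has inverse $1-z$. Hence $g$ is invertible in $\overline{\Mono}(X)$.
\end{proof}

\subsection{The hereditary case}

Let $\Top\colon\rep(X)\to\C$ be the functor $\mathsf M\mapsto\coker h_{\mathsf M}$. If $\mathsf E$ is injective in $\Mono(X)$, then $E$ and $X(E)$ are injective, so $h_{\mathsf E}$ splits. Thus $E\to\Top\mathsf E$ is a split epimorphism and $\Top\mathsf E$ is injective.

\begin{thm}\label{thm:hereditary}
The functor $F$ is an equivalence if and only if $X(M)$ has injective dimension at most $1$ for every $M\in\C$.
\end{thm}

\begin{proof}
If the condition holds, then case (b) of Proposition \ref{prop:factorization}, with $g'=1$, shows that $F$ is faithful. By Theorem \ref{thm:epivalence} it is an equivalence.

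Conversely, suppose $F$ is faithful, and consider an exact sequence
\[
0\to X(M)\xrightarrow{e}I\xrightarrow{q}K\to0
\]
with $I$ injective. Give $M$ the zero structure map. Then $\mathsf M[e]\in\Mono(X)$, and since $qe=0$ the map
\[
g=\begin{pmatrix}0&T(q)\end{pmatrix}\colon M\oplus T(I)\to T(K)
\]
is a morphism $\mathsf M[e]\to f_!(K)$. It is null, as it factors through $T(I)$. By faithfulness it factors through an injective object $\mathsf E$ of $\Mono(X)$. By Lemma \ref{lem:adjoin}(1), the map $\Top(g)$ is the projection $M\oplus K\to K$. This projection factors through the injective object $\Top\mathsf E$. Hence $K$ is a summand of $\Top\mathsf E$, and is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorems \ref{thm:epivalence} and \ref{thm:hereditary} to Example \ref{ex:quiver}. If $\B$ is hereditary, then so is $\C$, and the condition in Theorem \ref{thm:hereditary} holds. Conversely, suppose there is an arrow $\mathtt i\to\mathtt j$. Any $B\in\B$ is a summand of $X(M)_{\mathtt j}$ whenever $M_{\mathtt i}=B$. The condition therefore forces $B$ to have injective dimension at most $1$.
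\end{proof}

\section{An application to indecomposables over Artin algebras}\label{sec:mimo}

In Example \ref{ex:quiver}, let $\B=\operatorname{mod}\Lambda$ for an Artin algebra $\Lambda$. Given $\mathsf M\in\rep(Q,\B)$, extend an injective envelope $\ker h_{\mathsf M}\to I$ to a map $e\colon X(M)\to I$. Then $\mathsf M[e]$ lies in $\mono(Q,\B)$ by Lemma \ref{lem:adjoin}(1). It is the \emphbf{Mimo-construction} $\Mimo\mathsf M$, in the explicit form of \cite[Section 6.2]{GKKP23}.

Up to isomorphism, each object of $\rep(Q,\overline{\B})$ is the image of a representation $\mathsf M$ such that $M$ has no nonzero injective summand. Indeed, one deletes the injective summands at the vertices and then lifts the structure maps. We call such an $\mathsf M$ a \emphbf{reduced lift}.

\begin{thm}[{\cite[Theorem D]{GKKP23}}]
The canonical functor induces a bijection from the isomorphism classes of non-injective indecomposables in $\mono(Q,\B)$ to those of indecomposables in $\rep(Q,\overline{\B})$. The inverse sends an object to $\Mimo\mathsf M$, for any reduced lift $\mathsf M$.
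\end{thm}

\begin{proof}
Since $\mono(Q,\B)$ is a Krull--Schmidt category, its objects without nonzero injective summands correspond bijectively, up to isomorphism, to the objects of $\overline{\mono}(Q,\B)$. By Theorem \ref{thm:A} they also correspond to the objects of $\rep(Q,\overline{\B})$. This bijection respects direct sums, and hence indecomposability. As in the proof of density, $\Mimo\mathsf M=\mathsf M[e]$ and $\mathsf M$ have isomorphic images in $\rep(Q,\overline{\B})$. It remains to show that any injective summand $\mathsf E$ of $\mathsf M[e]$ is zero.

Put $P=\Top\mathsf E$, an injective object of $\C$. A section of $E\to P$, together with the inclusion of $\mathsf E$ and a retraction onto it, gives maps
\[
\binom{a}{b}\colon P\to E\to M\oplus T(I)\to M\oplus I
\qquad\text{and}\qquad
\begin{pmatrix}a'&b'\end{pmatrix}\colon M\oplus I\to\Top\mathsf M[e]\to P.
\]
They satisfy $a'a+b'b=1$ and $a'h_{\mathsf M}+b'e=0$. By the second equation, $b'$ vanishes on $e(\ker h_{\mathsf M})$, which contains $\soc I$. So $b'b$ vanishes on $\soc P$. By the first equation, $a$ is monic on $\soc P$, and is therefore monic. Thus $P$ is an injective summand of $M$, whence $P=0$. Then $h_{\mathsf E}$ is invertible, and $E\cong X^n(E)=0$ for large $n$.
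\end{proof}

\begin{thebibliography}{GKKP23}

\bibitem[Bir35]{Bir35}
Garrett Birkhoff.
\newblock Subgroups of Abelian groups.
\newblock {\em Proc. London Math. Soc. (2)}, 38:385--401, 1935.

\bibitem[CL19]{CL19}
Xiao-Wu Chen and Jue Le.
\newblock Recollements, comma categories and morphic enhancements, 2019.
\newblock arXiv:1905.10256.

\bibitem[GK05]{GK05}
Peter~B. Gothen and Alastair~D. King.
\newblock Homological algebra of twisted quiver bundles.
\newblock {\em J. London Math. Soc. (2)}, 71(1):85--99, 2005.

\bibitem[GKKP23]{GKKP23}
Nan Gao, Julian K\"ulshammer, Sondre Kvamme, and Chrysostomos Psaroudakis.
\newblock A functorial approach to monomorphism categories II: Indecomposables, 2023.
\newblock arXiv:2303.07753.

\bibitem[HB24]{HB24}
Rasool Hafezi and Abdolnaser Bahlekeh.
\newblock G-semisimple algebras, 2024.
\newblock arXiv:2402.14126.

\bibitem[Kva24]{Kva24}
Sondre Kvamme.
\newblock An introduction to monomorphism categories, 2024.
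\newblock arXiv:2407.17147.

\bibitem[LZ13]{LZ13}
Xiu-Hua Luo and Pu Zhang.
\newblock Monic representations and Gorenstein-projective modules.
\newblock {\em Pacific J. Math.}, 264(1):163--194, 2013.

\bibitem[Rin76]{Rin76}
Claus~Michael Ringel.
\newblock Representations of $K$-species and bimodules.
\newblock {\em J. Algebra}, 41(2):269--302, 1976.

\bibitem[RS08]{RS08}
Claus~Michael Ringel and Markus Schmidmeier.
\newblock The Auslander--Reiten translation in submodule categories.
\newblock {\em Trans. Amer. Math. Soc.}, 360(2):691--716, 2008.

\bibitem[Sch26]{Sch26}
Kevin Schlegel.
\newblock A solution to the Birkhoff problem, 2026.
\newblock arXiv:2611.20099.

\end{thebibliography}

\end{document}
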